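\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\title{A short proof of Tuza's conjecture\\ for graphs with treewidth at most 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tuza's conjecture asserts that a graph with at most $k$ edge-disjoint triangles can be made triangle-free by deleting at most $2k$ edges. Botler, Fernandes and Guti\'errez proved it for graphs with treewidth at most~$6$, building on structural lemmas of Puleo. We give a short, self-contained proof that assumes none of these lemmas. Its starting point is that the Ramsey number $R(3,3)=6$ excludes vertices of degree~$6$ from a minimal counterexample. A separate argument extends the result to all $6$-degenerate graphs.
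\end{abstract}

\section{Introduction}

Graphs are finite and simple. A \emph{triangle packing} of a graph $G$ is a family of triangles no two of which share an edge, and a \emph{triangle transversal} is a set of edges that meets every triangle. Write $\nu(G)$ for the largest size of a packing and $\tau(G)$ for the smallest size of a transversal.

\begin{conjecture}[Tuza~\cite{Tuza81}]\label{conj}
Every graph $G$ satisfies $\tau(G)\le 2\nu(G)$.
\end{conjecture}

Tuza~\cite{Tuza90} settled the planar case, and Puleo~\cite{Puleo} the case of maximum average degree less than~$7$. Botler, Fernandes and Guti\'errez~\cite{BFG} proved the conjecture for treewidth at most~$6$. More recently, Gupta~\cite{Gupta} gave a computer-assisted proof for maximum degree at most~$7$. Tsujimura~\cite{Tsujimura} treated certain graphs in which each edge lies in at most four triangles; that paper also reports a proof by Kandasamy for maximum degree at most~$10$, which we have not seen.

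We give a simpler proof of the main theorem of~\cite{BFG}, the one on treewidth (Theorem~\ref{thm:tw}). The original proof imports four structural statements from~\cite[Lemma~2.7]{Puleo}. These leave five possible neighborhoods for a vertex of degree at most~$6$, and the proof continues with a case analysis of pairs and triples of such vertices. Each case supplies a local packing and a local transversal, both fixed before induction is applied to the rest of the graph.

Here only the packing is fixed in advance. The transversal is completed afterwards, when the rest of the graph is already triangle-free. At that point any six vertices include three independent ones, and so do any five that do not form a cycle. The first fact removes all vertices of degree~$6$. The second leaves only the task of avoiding a few $5$-cycles, and no transversal has to be listed. Apart from the standard description of treewidth by elimination orderings, the proof quotes only K\H{o}nig's theorem and $R(3,3)=6$.

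Several ingredients come from earlier work. We follow Puleo~\cite[Lemma~4.4]{Puleo} in comparing a matching with a vertex cover in the neighborhood of a vertex; see also Aparna Lakshmanan, Bujt\'as and Tuza~\cite{ABT} for bipartite neighborhoods. Our final configuration corresponds to the node of height one used in~\cite{BFG}. Transversals that depend on the one given by induction also occur in~\cite[Section~5]{BFG}, in the study of $3$-trees. Further overlaps are indicated where they arise.

Section~\ref{sec:ext} sets up the induction, and Section~\ref{sec:tw} proves the treewidth theorem. Section~\ref{sec:deg}, which is not needed for that proof, extends it to $6$-degenerate graphs (Theorem~\ref{thm:deg}); this class also includes the graphs of~\cite{Puleo}. Section~\ref{sec:end} contains some final comments.

\section{Triangle-free extensions}\label{sec:ext}

We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$ in $G$. The \emph{link} of $v$ is $L(v)=G[N(v)]$. For a packing $Y$, let $E(Y)$ be the set of edges it uses, and let $d_Y(v)$ be the number of its triangles that contain~$v$. A matching $M$ of $L(v)$ gives the packing $vM=\{vab : ab\in M\}$.

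Call $G$ \emph{critical} if it violates Conjecture~\ref{conj} and none of its proper subgraphs does. Every counterexample contains a critical graph. In a critical graph every vertex and every edge lies in a triangle, so links are nonempty and have no isolated vertices.

\begin{definition}
Let $S\subseteq V(G)$, and let $F$ be a triangle-free spanning subgraph of $G-S$. An \emph{extension} of $F$ is a triangle-free spanning subgraph $F^+$ of $G$ with $F^+-S=F$. Its \emph{cost} is the number of edges of $G$ that meet $S$ and are not in $F^+$.
\end{definition}

We build extensions by inserting the vertices of $S$ one at a time, joining each to an independent set of its neighbors. This never creates a triangle.

\begin{lemma}\label{lem:ext}
Let $G$ be critical, let $\emptyset\ne S\subseteq V(G)$, and let $Y$ be a packing in which every triangle has one or two vertices in $S$. Then $(G-E(Y))-S$ has a triangle-free spanning subgraph $F$ all of whose extensions cost more than $\sum_{v\in S}d_Y(v)$.
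\end{lemma}

\begin{proof}
Put $G'=(G-E(Y))-S$, and obtain $F$ from $G'$ by deleting a minimum transversal. Let $n_i$ be the number of triangles of $Y$ with exactly $i$ vertices in $S$. Then $\sum_{v\in S}d_Y(v)=n_1+2n_2$, and exactly $n_1$ edges of $E(Y)$ avoid $S$. If $F$ had an extension of cost at most $n_1+2n_2$, the edges outside it would form a transversal showing that
\[
\tau(G)\le\tau(G')+n_1+(n_1+2n_2)\le 2\nu(G')+2|Y|\le 2\nu(G).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:tf}
Let $F$ be a triangle-free graph.
\begin{enumerate}[label={\rm(\alph*)},nosep]
\item If $F$ has five vertices and is not a $5$-cycle, then it has an independent triple.
\item If $F$ has six vertices, then it has an independent triple.
\item If $F$ has at least five vertices, then it has at least four nonadjacent pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
A triangle-free graph on five vertices is either a $5$-cycle or bipartite, and in both cases it has at most six edges. This gives (a) and (c). Item (b) is the classical bound $R(3,3)\le 6$.
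\end{proof}

\section{Graphs with treewidth at most 6}\label{sec:tw}

In the lemmas of this section $G$ is a critical graph. A vertex is \emph{small} if its degree is at most~$6$. We first show that small vertices have degree exactly~$5$. For vertices of degree~$5$, the description of the link is due to Puleo~\cite[Lemma~2.7(a)]{Puleo}.

\begin{lemma}\label{lem:link}
Let $v\in V(G)$.
\begin{enumerate}[label={\rm(\alph*)},nosep]
\item If $d(v)\ge 6$, then $L(v)$ has a matching of size $3$.
\item If $v$ is small, then $L(v)$ is $K_5$ or $K_5$ minus an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be any maximum matching of $L(v)$, and take $F$ from Lemma~\ref{lem:ext} with $S=\{v\}$ and $Y=vM$. If $Q$ is a vertex cover of $F[N(v)]$, then joining $v$ to $N(v)\setminus Q$ gives an extension of cost $|Q|$. Hence
\begin{equation}\label{eq:cover}
\text{every vertex cover of $F[N(v)]$ has more than $|M|$ vertices.}
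\end{equation}
By K\H{o}nig's theorem, a minimum vertex cover of a bipartite graph has the size of a maximum matching. So $F[N(v)]$ is not bipartite. As it is triangle-free, we conclude that
\begin{equation}\label{eq:cycle}
\text{for every maximum matching $M$, there is an odd cycle of length at least $5$ in $L(v)-M$.}
\end{equation}
Fix one such cycle $C$. In particular $d(v)\ge5$.

Suppose $d(v)\ge6$. If $C$ has length at least $7$, it contains three disjoint edges. Otherwise take an edge of $L(v)$ with an end outside $C$, and add two edges of $C$ to get a matching. This proves~(a). If $d(v)=6$, then $|M|=3$, and Proposition~\ref{prop:tf}(b) contradicts~\eqref{eq:cover}.

Finally, suppose that $d(v)=5$ and two chords of $C$ are missing. Write $C=v_1v_2v_3v_4v_5$ so that $v_5$ is an end of neither, and take $M=\{v_1v_2,v_3v_4\}$. Then $v_1,\dots,v_4$ span at most two edges of $L(v)-M$. Any four vertices of a $5$-cycle span three edges, so this contradicts~\eqref{eq:cycle}.
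\end{proof}

The next lemma and its four triangles come from~\cite[Lemma~3.3(b)]{BFG}.

\begin{lemma}\label{lem:pair}
Two nonadjacent small vertices $x,y$ have at most three common neighbors.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:link}(b), four common neighbors would lie on a $4$-cycle $abcd$. Take $F$ from Lemma~\ref{lem:ext} with $S=\{x,y\}$ and $Y=\{xab,xcd,ybc,yda\}$. The vertices $a,b,c,d$ span at most two edges of $F$, so neither $F[N(x)]$ nor $F[N(y)]$ is a $5$-cycle. Joining each of $x,y$ to an independent triple gives an extension of cost $4=d_Y(x)+d_Y(y)$, a contradiction.
\end{proof}

From now on we remove a vertex $w$ together with an independent set $Z$ of small neighbors of $w$, and we put
\[
S=Z\cup\{w\},\qquad A=N(w)\setminus Z.
\]
Let $F$ be a triangle-free spanning subgraph of $G-S$. Whenever $z\in Z$ and the four-vertex graph $F[N(z)\setminus\{w\}]$ is a path, we call the two ends of this path a \emph{bad pair}. There are at most $|Z|$ bad pairs.

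\begin{lemma}\label{lem:bad}
Let $Y$ be a packing of triangles that meet $S$, with $d_Y(z)=2$ for all $z\in Z$. Then $G-S$ has a triangle-free spanning subgraph $F$ in which every independent set $I\subseteq A$ with $|I|\ge|A|-d_Y(w)$ contains a bad pair.
\end{lemma}

\begin{proof}
No triangle lies inside $S$, so we may take $F$ from Lemma~\ref{lem:ext}. Suppose that some such $I$ contains no bad pair, and join $w$ to $I$. In the resulting graph no set $N(z)$ with $z\in Z$ induces a $5$-cycle, since the neighbors of $w$ on that cycle would be a bad pair. So each $z$ can be joined to an independent triple. This extension costs $|A|-|I|+2|Z|\le\sum_{v\in S}d_Y(v)$, a contradiction.
\end{proof}

We apply this lemma twice. The first application takes the place of~\cite[Lemma~2.7(b),(c),(e)]{Puleo}.

\begin{lemma}\label{lem:eight}
Every neighbor $w$ of a small vertex $z$ has degree at least $8$.
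\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:link}, $d(w)\in\{5,7\}$ and $L(w)$ has a matching $M$ that misses just one vertex. As $z$ is not isolated in $L(w)$, we may exchange one edge if necessary so that $M$ contains an edge $za$. The three vertices of $N(z)\setminus\{w,a\}$ span at least two edges, so they span an edge $bc\notin M$.

Apply Lemma~\ref{lem:bad} with $Z=\{z\}$ and $Y=wM\cup\{zbc\}$. Here $|A|\in\{4,6\}$ and $d_Y(w)=|A|/2$. Thus every independent set of size $|A|/2$ in $F[A]$ contains a bad pair. Such a set exists, because $F$ is triangle-free and $R(3,3)=6$. Hence $F[N(z)\setminus\{w\}]$ is a path $v_1v_2v_3v_4$, and the only bad pair $\{v_1,v_4\}$ lies in $A$. Since $L(z)$ lacks at most one edge, $w$ is adjacent to $v_2$ or $v_3$; say $v_3\in A$.

If $|A|=4$, the independent set $\{v_1,v_3\}$ gives a contradiction. If $|A|=6$, then $v_3$ has different degrees in $F[A]-v_1$ and $F[A]-v_4$, so one of these graphs is not a $5$-cycle. It has an independent triple, which does not contain the bad pair, again a contradiction.
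\end{proof}

\begin{lemma}\label{lem:seven}
Let $Z$ be a nonempty independent set of small neighbors of $w$, and let $B$ be the set of vertices outside $S=Z\cup\{w\}$ that have a neighbor in $S$. Then $|B|\ge7$.
\end{lemma}

\begin{proof}
Suppose $|B|\le6$. We have $A\subseteq B$, and $|A|+|Z|\ge8$ by Lemma~\ref{lem:eight}, so $|Z|\ge2$. Each vertex of $Z$ has four neighbors in $B$, and by Lemma~\ref{lem:pair} any two of these $4$-sets share at most two vertices. Therefore $|B|=6$, and the complements of the $4$-sets in $B$ are disjoint pairs. So $Z$ is $\{x,y\}$ or $\{x,y,z\}$, and we can write $B=\{a,b,c,d,p,q\}$ with
\[
N(x)=\{w,a,b,p,q\},\qquad N(y)=\{w,c,d,p,q\},\qquad N(z)=\{w,a,b,c,d\}.
\]
If $A\ne B$, then $|Z|=3$ and $|A|=5$, and by symmetry we may take $A=B\setminus\{p\}$.

The link of each vertex of $Z$ lacks at most one edge. Hence one of $a,b$, say $b$, is adjacent to both $p$ and $q$, and so is one of $c,d$, say $d$. If $z$ is present, then $c$ has a neighbor $t\in\{a,b\}$. Let
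\[
Y=\{wxa,\ xbq,\ wyc,\ ydp,\ wbp\}\ \cup\
\begin{cases}
\{wdq\}&\text{if }|Z|=2,\\
\{wzd,\ zct\}&\text{if }|Z|=3,
\end{cases}
\]
where $wbp$ is omitted if $p\notin A$. This is a packing with two triangles on each vertex of $Z$ and $|A|-2$ triangles on $w$. By Lemma~\ref{lem:bad}, there is a triangle-free graph $F$ in which every nonadjacent pair of $A$ is bad. But there are at least four such pairs by Proposition~\ref{prop:tf}(c), and at most three bad pairs.
\end{proof}

\begin{theorem}[Botler, Fernandes and Guti\'errez~\cite{BFG}]\label{thm:tw}
Every graph $G$ of treewidth at most $6$ satisfies $\tau(G)\le2\nu(G)$.
\end{theorem}

\begin{proof}
Taking subgraphs does not increase treewidth, so if the theorem fails, it fails for a critical graph $G$. Recall that a graph of treewidth at most $6$ is a spanning subgraph of a chordal graph $H$ with no $K_8$, and that $H$ has a perfect elimination ordering (see~\cite{Bodlaender}). That is, $V(G)$ can be ordered so that the later $H$-neighbors of each vertex form a clique of $H$ with at most six vertices.

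Let $w$ be the first vertex that has an earlier neighbor in $G$, and let $Z$ be the set of these earlier neighbors. No two vertices before $w$ are adjacent in $G$. So $Z$ is independent, and for $z\in Z$ all vertices of $N(z)\setminus\{w\}$ come after $w$. It follows that $z$ is small and that $N(z)$ is a clique of $H$. Hence every vertex of the set $B$ in Lemma~\ref{lem:seven} is a later $H$-neighbor of $w$. Thus $|B|\le6$, a contradiction.
\end{proof}

As noted in~\cite{BFG}, the theorem applies in particular to $K_8$-free chordal graphs.

\section{6-Degenerate graphs}\label{sec:deg}

A graph is \emph{$6$-degenerate} if its vertices can be ordered so that each has at most six later neighbors. To cover these graphs we need one more reduction, taken from the proof of~\cite[Lemma~3.3(c)]{BFG}.

\begin{lemma}\label{lem:loose}
Let $x,z$ be nonadjacent small neighbors of a vertex $w$ in a critical graph $G$. If $z$ has a neighbor $u\ne w$ that is not adjacent to $w$, then $x,z,w$ have at most one common neighbor.
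\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:pair} lets us write $N(z)=\{w,p,q,c,u\}$ and $N(x)=\{w,p,q,a,b\}$, with distinct letters for distinct vertices. By Lemma~\ref{lem:link}(b), $wu$ is the only edge missing from $L(z)$, and we may assume $wa\in E(G)$. Put
\[
X=E(L(z))\cup\{xa,xb,wa\},\qquad Y=\{zwp,\ zuq,\ cwq,\ cup,\ xpq,\ xwa\}.
\]
The twelve edges of $X$ meet all triangles through $x$ or $z$, and the packing $Y$ uses no edge of $G'=(G-X)-\{x,z\}$. Hence $\tau(G)\le\tau(G')+12\le2(\nu(G')+6)\le2\nu(G)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:deg}
Every $6$-degenerate graph $G$ satisfies $\tau(G)\le2\nu(G)$.
\end{theorem}

\begin{proof}
Suppose that $G$ is critical and $6$-degenerate. Choose $w$ and $Z$ from the ordering as in Theorem~\ref{thm:tw}. Then $Z$ is an independent set of small vertices, $|A|\le6$, and $|A|+|Z|\ge8$ by Lemma~\ref{lem:eight}. For $x\in Z$ put $A_x=N(x)\cap A$. By Lemma~\ref{lem:link}(b), either $|A_x|=4$, or $A_x$ is a triangle and $x$ has a neighbor $u_x\notin A\cup S$ adjacent to all of $A_x$. In the second case call $x$ \emph{loose}. By Lemma~\ref{lem:seven}, some $z\in Z$ is loose.

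If two vertices $x,y\in Z$ were not loose, Lemma~\ref{lem:pair} would give $A_x\cup A_y=A$. One of $A_x,A_y$ would then contain two vertices of $A_z$, contrary to Lemma~\ref{lem:loose}. So Lemma~\ref{lem:loose} applies to every pair in $Z$, and any two sets $A_x$ share at most one vertex. Any three of them cover at least six vertices, and at least seven if they have a common vertex. Together with $|A|+|Z|\ge8$, this shows that $|A|=6$ and that each vertex of $A$ has at most two neighbors in $Z$. Each vertex of $Z$ has at least three neighbors in $A$. Hence $|Z|\le4$, and by Hall's theorem some matching of $L(w)$ covers $Z$. Augmenting it, we obtain a maximum matching $M$ of $L(w)$ that covers $Z$.

We claim that $|M|\ge4$. Take $x\in Z\setminus\{z\}$, and put $K=A_z\cup\{z\}$ and $K'=A_x\cup\{x\}$. Then $K$ is a $4$-clique and $G[K']$ lacks at most one edge, so the claim holds if $|K'\setminus K|\ge4$. Otherwise $K$ and $K'$ are $4$-cliques with one common vertex $p$, and some $r\in A$ lies in neither. If $wr$ were in only one triangle $T$, adding the other two edges of $T$ to a minimum transversal of $G-E(T)$ would give $\tau(G)\le2\nu(G)$. So $r$ has a neighbor $s\ne p$ in $L(w)$. The edge $rs$ and three disjoint edges in $(K\cup K')\setminus\{s\}$ prove the claim.

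For $x\in Z$, let $a_x$ be its partner in $M$. We choose distinct edges $b_xc_x\notin M$, with $b_xc_x$ in $L(x)-\{w,a_x\}$. Whenever possible, take this edge inside $A$; such choices are automatically distinct. If it is not possible, then $x$ is loose and $A_x\setminus\{a_x\}$ is an edge of $M$. This happens for at most two vertices $x$, since $M$ has at most two edges inside $A$. Each of them has two edges from $u_x$ to $A_x\setminus\{a_x\}$ available, so the choice can be completed.

Apply Lemma~\ref{lem:bad} to $Y=wM\cup\{xb_xc_x : x\in Z\}$. As $d_Y(w)\ge4$, every nonadjacent pair of $F[A]$ is bad. By Mantel's theorem, a triangle-free graph on six vertices has at most nine edges, so there are at least six such pairs. This contradicts $|Z|\le4$.
\end{proof}

If a graph has maximum average degree less than $7$, then each of its nonempty subgraphs has a vertex of degree at most $6$, so it is $6$-degenerate. Theorem~\ref{thm:deg} therefore also contains Puleo's theorem~\cite{Puleo}.

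\section{Concluding remarks}\label{sec:end}

The lemmas above make no assumption on treewidth or degeneracy. In particular, a minimal counterexample to Conjecture~\ref{conj} has no vertex of degree~$6$, and all neighbors of its vertices of degree~$5$ have degree at least~$8$. To reach treewidth~$7$ in the same way, one would have to control the triangle-free graphs on seven vertices with no independent set of size~$4$, such as the $7$-cycle. They would play the part that the $5$-cycle plays here.

\begin{thebibliography}{9}

\bibitem{ABT}
S.~Aparna Lakshmanan, Cs.~Bujt\'as and Zs.~Tuza,
Small edge sets meeting all triangles of a graph,
\emph{Graphs Combin.} 28 (2012), 381--392.

\bibitem{Bodlaender}
H.~L. Bodlaender,
A partial $k$-arboretum of graphs with bounded treewidth,
\emph{Theoret. Comput. Sci.} 209 (1998), 1--45.

\bibitem{BFG}
F.~Botler, C.~G. Fernandes and J.~Guti\'errez,
On Tuza's conjecture for triangulations and graphs with small treewidth,
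\emph{Discrete Math.} 344 (2021), 112281. arXiv:2002.07925.

\bibitem{Gupta}
A.~Gupta,
Tuza's conjecture for graphs of maximum degree at most seven,
arXiv:2608.06538 (2026).

\bibitem{Puleo}
G.~J. Puleo,
Tuza's conjecture for graphs with maximum average degree less than 7,
\emph{European J. Combin.} 49 (2015), 134--152. arXiv:1308.2211.

\bibitem{Tsujimura}
Y.~Tsujimura,
Triangle-overlap cores and density bounds for Tuza's conjecture,
arXiv:2611.11128 (2026).

\bibitem{Tuza81}
Zs.~Tuza,
Conjecture, in: \emph{Finite and Infinite Sets} (Eger, 1981),
Colloq. Math. Soc. J\'anos Bolyai 37, North-Holland, 1984, p.~888.

\bibitem{Tuza90}
Zs.~Tuza,
A conjecture on triangles of graphs,
\emph{Graphs Combin.} 6 (1990), 373--380.

\end{thebibliography}

\end{document}
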